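# A short proof of the Egli–Gang–Kong–Sigal blowup theorem for the nonlinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the blowup asymptotics and remainder estimates of Egli, Gang, Kong and Sigal for $u_t=\Delta u+|u|^{p-1}u$. It covers every dimension, every $p>1$, and merely bounded data. The parameters of the profile are defined by an explicit feedback equation. The remainder is then controlled by one energy inequality and two comparisons with the free heat flow.

## 1. The theorem

Let $n\ge1$ and $p>1$. Let $u$ be the maximal solution, defined on $[0,t^*)$, of
$$u_t=\Delta u+|u|^{p-1}u,\qquad u(0)=u_0\in L^\infty(\mathbb R^n).\tag{1}$$
Write
$$q=\frac1{p-1},\qquad \gamma=4(q+1),\qquad \langle y\rangle=(1+|y|^2)^{1/2},\qquad \|g\|_k=\|\langle y\rangle^{-k}g\|_{L^\infty}.$$
For a positive definite symmetric matrix $b_0$, put $\eta=\|b_0\|^2\|b_0^{-1}\|^{3/2}$. If the eigenvalues of $b_0$ are comparable, then $\eta\asymp\|b_0\|^{1/2}$.

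**Theorem 1.** *For each $K\ge1$ there are $\delta_*,C>0$, depending only on $n,p,K$, with the following property. Suppose that $1\le c_0\le4$, $\delta_0\ge0$, $\delta:=\delta_0+\eta\le\delta_*$, and*
$$\Big|u_0(x)-\Big(\frac{c_0}{p-1+x\cdot b_0x}\Big)^q\Big|\le\min\big\{\delta_0,\ K\|b_0\|^2\langle x\rangle^3\big\}.\tag{2}$$

*(i) The solution blows up at a finite time $t^*$.*

*(ii) There are $C^1$ functions $\Lambda>0$, $c\ge\frac12$, $\zeta\in\mathbb R^n$ and $b=b^T$ on $[0,t^*)$, with $0<b(t)\le Cb(0)$, such that*
$$u(x,t)=\Lambda^{2q}\Big[\Big(\frac{c}{p-1+Y\cdot bY}\Big)^q+\Xi(Y,t)\Big],\qquad Y=\Lambda(x-\zeta),\tag{3}$$
$$\|\Xi(t)\|_3\le C\|b(t)\|^2,\qquad\|\Xi(t)\|_0\le C\delta .$$

*(iii) These functions are uniquely determined by the dynamical equations (7) and (18) below, and $\Lambda(0)^2=c_0+2q\operatorname{Tr}b(0)$. As $t\to t^*$, the centre $\zeta(t)$ converges and, with $L=|\ln(t^*-t)|$,*
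$$\Lambda=\frac{1+o(1)}{\sqrt{t^*-t}},\qquad b=\frac{(p-1)^2}{4pL}\big(I+O(L^{-1/2})\big),\qquad c=1-\frac{p-1}{2pL}\big(1+O(L^{-1})\big).$$
*Moreover, $\|\Xi\|_3=O(L^{-5/2})$ and $\|\Xi\|_0=O(L^{-1})$. The constants in (iii) may depend on the data.*

### Relation to the original statement

This is Theorem 1 of [EGKS], with two additions: the convergence of $\zeta$ and the last two decay rates. Two points of the printed statement have to be made precise.

*Smallness.* The printed bound is $\|\Xi\|_0\lesssim\delta_0$, for "$\delta_0\ll1$, $\|b_0\|\ll1$". Theorem 1 gives this whenever $\eta=O(\delta_0)$. Proposition 5 shows that it is false when $\eta/\delta_0\to\infty$. So we obtain the printed bound in the whole range where it holds. The proof in [EGKS] uses comparability of the eigenvalues (§7 there) and arrives at the bound $\delta_0+\|b_0\|^{\min(1,p-1)/4}$ (§4 there).

*Uniqueness.* The profile in (3) depends on $\Lambda,c,b$ only through $c\Lambda^2$ and $b/c$. Uniqueness must therefore refer to a normalisation. Ours is the dynamical system itself, while [EGKS] uses orthogonality conditions. Proposition 4 deduces existence, uniqueness and the estimates in that normalisation too.

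### Earlier proofs

The profile was identified in [FK, HV, V]. Bricmont and Kupiainen [BK] and Merle and Zaag [MZ] constructed solutions with this profile, and [MZ] proved stability. They use a mode decomposition, Feynman–Kac estimates and a topological argument.

The proof in [EGKS], which extends [DGSW], uses two implicit function arguments, a second rescaling, and Feynman–Kac estimates for a projected propagator. Merle, Raphaël and Szeftel [MRS] developed an energy method based on a high-order approximate solution and $W^{1,r}$ estimates.

The simplest earlier approach I know is that of Hou, Nguyen and Wang [HNW]. It treats $p=2$ and even data, using singularly weighted estimates with $2n+10$ derivatives. It was extended to all $p$ and non-even data in [CHNW], with an $O(1/L)$ remainder, for data in high-order weighted Sobolev spaces that obey a pointwise lower bound. These two results do not cover (2), which allows discontinuous, sign-changing and non-decaying data.

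### What is new

The proof, in §§2–4, rests on two simplifications.

1. We impose no orthogonality. The parameters respond linearly to the unstable and neutral part of the remainder, which makes the linearised operator strictly negative. No implicit function theorem or shooting argument is needed.
2. We never estimate a projected or perturbed propagator. An energy inequality controls the Gaussian $L^2$ norm, and the free heat kernel turns this into the two supremum bounds. No derivative of the remainder is estimated.

The cubic weight and the use of damping at large $|y|$ come from [BK]. Passing from Gaussian $L^2$ bounds to pointwise bounds after a time delay goes back to [HV, V]. Finite-rank feedback is classical in control theory [T], and modulation chosen to damp a mode also appears in [CSV].

Besides elementary ODE theory, we use three standard facts (see [QS] for the first two).

- Problem (1) has a unique maximal mild solution, bounded on compact time intervals. For $t>0$ it is classical and continuous in $L^\infty$, with $\nabla u$ and $\nabla^2u$ bounded locally in time. If $t^*<\infty$, then $\|u(t)\|_0\to\infty$.
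- The comparison principle holds for bounded solutions of the heat equation with a bounded potential.
- Let $\rho=e^{-|y|^2/4}$. The Hermite polynomials form an orthogonal basis of $L^2(\rho\,dy)$. Those of degree $k$ are eigenfunctions of $\mathcal L=\Delta-\frac12y\cdot\nabla+1$ with eigenvalue $1-k/2$.

We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho\,dy)$. Let $\Pi$ be the orthogonal projection onto the space $\mathcal P$ of polynomials of degree at most two. The third fact gives
$$\mathcal L-2\Pi\le-\tfrac12 .\tag{4}$$

## 2. The parameters

Given $C^1$ functions $\lambda(t)>0$, $\zeta(t)\in\mathbb R^n$ and $B(t)=B(t)^T>0$, put
$$y=\lambda(x-\zeta),\qquad\tau=\int_0^t\lambda^2,\qquad Q=1+y\cdot By,\qquad V=Q^{-q},$$
$$u=(q\lambda^2)^q\,v,\qquad v=V+\xi .$$
A prime denotes $d/d\tau$. Let $a=\lambda'/\lambda$, $\nu=\lambda\zeta'$, and
$$D=\lambda^{-2}(\partial_t-\Delta_x)=\partial_\tau-\Delta_y+(ay-\nu)\cdot\nabla_y .$$
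Equation (1) becomes $Dv=q|v|^{p-1}v-2qav$. Hence
$$D\xi=H\xi+F,\qquad H=(q+1)\int_0^1|V+s\xi|^{p-1}ds-2qa,\tag{5}$$
where $F=qV^p-2qaV-DV$. We have
$$V^p=Q^{-q-1},\qquad\nabla V=-2qQ^{-q-1}By,\qquad\Delta V=qQ^{-q-1}\big(\gamma|By|^2/Q-2\operatorname{Tr}B\big).$$
Substituting gives
$$F=qQ^{-q-1}m-R,\qquad R=q\gamma\,|By|^2(y\cdot By)\,Q^{-q-2},\tag{6}$$
where $m$ is the polynomial
$$m=(1-2a-2\operatorname{Tr}B)-2B\nu\cdot y+y\cdot(B'+\gamma B^2)y .$$

**We define the parameters by requiring $qm=-2\Pi\xi$.** Write $\frac2q\Pi\xi=\pi_0+\pi_1\cdot y+y\cdot\pi_2y$ with $\pi_2$ symmetric. The requirement, together with our initial values, reads
$$\begin{gathered}\frac{\lambda'}\lambda=\frac12-\operatorname{Tr}B+\frac{\pi_0}2,\qquad\lambda\zeta'=\frac12B^{-1}\pi_1,\qquad B'=-\gamma B^2-\pi_2,\\ \lambda(0)=\sqrt{c_0},\qquad\zeta(0)=0,\qquad B(0)=qb_0/c_0 .\end{gathered}\tag{7}$$

Since $u$ is given and $d/d\tau=\lambda^{-2}d/dt$, this is an ODE in $t$ for $(\lambda,\zeta,B)$. It involves $u(t)$ only through integrals against polynomials times Gaussians, which depend smoothly on $(\lambda,\zeta)$. Its right side is therefore continuous in $t\in[0,t^*)$ and locally Lipschitz on $\{\lambda>0,\ B>0\}$. So (7) has a unique maximal $C^1$ solution on some $[0,t_1)\subset[0,t^*)$. Let $[0,\tau_1)$ be the corresponding range of $\tau$.

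### The heat flow in these variables

Let $S_{\tau,s}$ be the solution operator of $Dw=0$. It is the ordinary heat semigroup written in the variable $y$. Thus, with $Z$ a standard Gaussian vector,
$$S_{\tau,s}g(y)=\mathbb E\,g(\theta y+z+\sigma Z),$$
$$\theta=\frac{\lambda(s)}{\lambda(\tau)},\qquad z=\int_s^\tau\frac{\lambda(s)}{\lambda(r)}\nu(r)\,dr,\qquad\sigma^2=2\int_s^\tau\frac{\lambda(s)^2}{\lambda(r)^2}\,dr .$$
Suppose that $D\xi=h\xi+g$, with $h,g$ bounded and $h\le k$ for a constant $k\in\mathbb R$. The comparison principle gives
$$|\xi(\tau)|\le e^{k(\tau-s)}S_{\tau,s}|\xi(s)|+\int_s^\tau e^{k(\tau-r)}S_{\tau,r}|g(r)|\,dr .\tag{8}$$

**Lemma 2.** *Suppose that $|a-\frac12|\le0.01$ and $|\nu|\le1$ on $[s,\tau]$. Then $\|S_{\tau,s}g\|_3\le C\|g\|_3$. If $\tau-s\ge1$, then also*
$$\|S_{\tau,s}g\|_3\le Ce^{-1.47(\tau-s)}\|g\|_3+C\|g\|_\rho .$$
*Here $C$ depends only on $n$.*

*Proof.* We have $\theta\le e^{-0.49(\tau-s)}$, $|z|\le3$ and $\sigma^2\le3$. Hence $|S_{\tau,s}g(y)|\le C\langle\theta y\rangle^3\|g\|_3$. This proves the first claim, and the second at points where $\theta|y|\ge1$.

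If $\theta|y|\le1$ and $\tau-s\ge1$, then $|\theta y+z|\le4$ and $1\le\sigma^2\le3$. The density $\varphi$ of $\theta y+z+\sigma Z$ then satisfies $\int\varphi^2/\rho\le C$. Cauchy–Schwarz gives $|S_{\tau,s}g(y)|\le C\|g\|_\rho$. ∎

## 3. The estimate

From now on, $C$ depends only on $n,p,K$. Let
$$\bar B(\tau)=\big(B(0)^{-1}+\gamma\tau I\big)^{-1},$$
which solves $\bar B'=-\gamma\bar B^2$. Let $\beta(\tau)$ and $\mu(\tau)$ be its largest and smallest eigenvalues, with initial values $\beta_0$ and $\mu_0$. Then $(1/\beta)'=(1/\mu)'=\gamma$. Both $\beta$ and $\beta/\mu$ are nonincreasing, so
$$\beta^{1/2}\le\beta^{3/2}\mu^{-1}\le\beta^2\mu^{-3/2}\le\beta_0^2\mu_0^{-3/2}\le C\delta .\tag{9}$$

We measure the remainder against
$$\varepsilon(\tau)=\beta(\tau)^{5/2}+\beta_0^2e^{-\tau/4}.$$
For small $\delta$, the functions $e^{\tau/4}\beta^2$ and $e^{\tau/4}\beta^{5/2}$ increase. Therefore
$$\varepsilon'\ge-\frac\varepsilon4,\qquad\varepsilon\le2\beta^2,\qquad\int_0^\infty\frac\varepsilon\mu\le\frac{\beta_0}{\mu_0}\int_0^\infty\frac\varepsilon\beta\le C\frac{\beta_0^{3/2}}{\mu_0}\le C\delta .\tag{10}$$
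Hypothesis (2) gives
$$\|\xi(0)\|_3\le C\varepsilon(0),\qquad\|\xi(0)\|_0\le C\delta_0 .\tag{11}$$

**Proposition 3.** *Let $A$ be sufficiently large in terms of $n,p,K$, and then let $\delta$ be sufficiently small. Suppose that $T<\tau_1$ and*
$$\|\xi\|_3\le A\varepsilon,\qquad\|\xi\|_0\le\sqrt\delta\qquad\text{on }[0,T].\tag{12}$$
*Then $\|\xi\|_3\le\frac12A\varepsilon$ and $\|\xi\|_0\le CA\delta\le\frac12\sqrt\delta$ on $[0,T]$.*

*Proof.* The constants $C$ do not depend on $A$. In this proof, $o(1)$ denotes a quantity that tends to zero as $\delta\to0$ with $A$ fixed, uniformly in $y,\tau,T$ and the data.

**Step 1: the coefficients.** By (12), $|\pi_j|\le CA\varepsilon$. The matrix $E=B-\bar B$ satisfies
$$E'=-\gamma(BE+E\bar B)-\pi_2,\qquad E(0)=0.$$
Since $B>0$ and $\bar B\ge\mu I$, its Hilbert–Schmidt norm obeys $|E|'\le-\gamma\mu|E|+CA\varepsilon$ almost everywhere. Equivalently, $(|E|/\mu)'\le CA\varepsilon/\mu$. By (10), $|E|\le CA\delta\mu$. Using (7) and (9), we obtain
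$$\tfrac12\bar B\le B\le2\bar B,\qquad|a-\tfrac12|\le C\beta=o(1),\qquad|\nu|\le CA\varepsilon/\mu=o(1).\tag{13}$$
In particular, Lemma 2 applies.

The function $|s|^{p-1}$ is uniformly continuous on $[-2,2]$, and $V^{p-1}=1/Q$. Also $|By|^2\le2\beta\,y\cdot By$, so $R\le C\beta\min\{1,(y\cdot By)^{3/2}\}$. Hence
$$H=\frac{q+1}Q-q+o(1)\le1.1,\qquad0\le R\le C\min\{\beta,\ \beta^{5/2}|y|^3\}.\tag{14}$$

**Step 2: the Gaussian norm.** By the choice of $m$, equation (5) reads
$$\partial_\tau\xi=(\mathcal L-2\Pi)\xi+X\cdot\nabla\xi+G,$$
$$X=(\tfrac12-a)y+\nu,\qquad G=(H-1)\xi+2(1-Q^{-q-1})\Pi\xi-R .$$
By Step 1, $|H-1|+|1-Q^{-q-1}|\le o(1)\langle y\rangle^2$. So $|G|\le(C+o(1))\varepsilon\langle y\rangle^5$, and $\|G\|_\rho\le C\varepsilon$. By (12) and (13),
$$\int\xi\,(X\cdot\nabla\xi)\,\rho=-\frac12\int\xi^2\operatorname{div}(\rho X)=o(1)\,\varepsilon^2 .$$
Put $N=\|\xi\|_\rho$, which is continuous on $[0,T]$. For $\tau>0$, (4) gives
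$$(N^2)'\le-N^2+C\varepsilon N+\varepsilon^2\le-\tfrac34N^2+C\varepsilon^2 .$$
By (10), $(N^2/\varepsilon^2)'\le-\frac14N^2/\varepsilon^2+C$. With (11), this yields
$$\|\xi\|_\rho\le C\varepsilon .\tag{15}$$
The point is that this constant does not depend on $A$.

It follows that $|\Pi\xi|\le C\varepsilon\langle y\rangle^2$. Since $F=-2Q^{-q-1}\Pi\xi-R$ and $\langle y\rangle^2\le2Q/\mu$, we get
$$\|F\|_3\le C\varepsilon,\qquad\|F\|_0\le C\varepsilon/\mu+C\beta\le C\varepsilon\mu^{-3/2}.\tag{16}$$

**Step 3: the cubic norm.** Fix a delay $\ell\ge1$ and apply (8) with $h=H$, $g=F$ and $k=1.1$. By (10), $\varepsilon(s)\le e^{(\tau-s)/4}\varepsilon(\tau)$ for $s\le\tau$.

If $\tau\le\ell$, take $s=0$. Lemma 2, (11) and (16) give $\|\xi(\tau)\|_3\le C_\ell\,\varepsilon(\tau)$.

If $\tau>\ell$, take $s=\tau-\ell$. Lemma 2, (12), (15) and (16) give
$$\|\xi(\tau)\|_3\le\big(Ce^{(1.1-1.47+0.25)\ell}A+C_\ell\big)\varepsilon(\tau)=\big(Ce^{-0.12\ell}A+C_\ell\big)\varepsilon(\tau).$$
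Here $C$ is independent of $\ell$, and $C_\ell$ is independent of $A$. Choose $\ell$ with $Ce^{-0.12\ell}\le\frac14$, and then $A\ge4C_\ell$. In both cases $\|\xi\|_3\le\frac12A\varepsilon$.

**Step 4: the supremum norm.** Where $Q\ge4p$, (14) gives $H\le-q/2$. Where $Q\le4p$, we have $\langle y\rangle^2\le C/\mu$, so $|\xi|\le CA\varepsilon\mu^{-3/2}$. Apply (8) with
$$h=\min\{H,-q/2\},\qquad g=F+(H+q/2)_+\,\xi,\qquad k=-q/2 .$$
By (11) and (16),
$$\|\xi(\tau)\|_0\le C\delta_0e^{-q\tau/2}+CA\int_0^\tau e^{-q(\tau-r)/2}\,\varepsilon(r)\mu(r)^{-3/2}\,dr .\tag{17}$$
By (9) and (10), the right side is at most $CA\delta$. ∎

## 4. Proof of Theorem 1

**Continuation.** Near $\tau=0$ the functions $H$ and $F$ are bounded. So (8) and (11) show that (12) holds for some $T>0$, provided $A$ is large and $\delta$ is small. Both norms in (12) are continuous for $\tau>0$. By Proposition 3, (12)–(17) therefore hold on all of $[0,\tau_1)$. We now fix $A$ and absorb it into $C$.

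**Blowup.** We have $\frac d{dt}\lambda^{-2}=-2a\le-0.98$, so $t_1<\infty$.

Suppose that $\tau_1<\infty$. By (13), $(\lambda,\zeta,B)$ stays in a compact subset of $\{\lambda>0,\ B>0\}$. By (12), $u$ stays bounded, so $t_1<t^*$. The solution of (7) then extends beyond $t_1$, a contradiction.

Hence $\tau_1=\infty$ and $\lambda\to\infty$. Since $\|u\|_0\ge\frac12(q\lambda^2)^q$, we conclude that $t^*=t_1<\infty$. This proves (i).

**Asymptotics.** As $\tau\to\infty$, we have $\beta\sim\mu\sim1/(\gamma\tau)$, $\varepsilon=O(\tau^{-5/2})$ and $a=\frac12+O(1/\tau)$. Therefore
$$\lambda^{-2}=\int_t^{t^*}2a\,dt=(t^*-t)(1+o(1)),\qquad L=\ln\lambda^2+o(1)=\tau+O(\ln\tau).$$
The derivative $\zeta'=\nu/\lambda$ decays exponentially in $\tau$, so $\zeta$ converges. By (7),
$$(B^{-1})'=\gamma I+B^{-1}\pi_2B^{-1}=\gamma I+O(\tau^{-1/2}).$$
Integrating gives $B=(\gamma L)^{-1}(I+O(L^{-1/2}))$. By (12) and (17), $\|\xi\|_3=O(L^{-5/2})$ and $\|\xi\|_0=O(L^{-1})$.

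**The form (3).** It remains to insert the redundant parameter $c$. Let $c(0)$ be the unique root in $(0,1)$ of $c_0/c=c_0+2qc\operatorname{Tr}b_0/c_0$. It equals $1-O(\|b_0\|)$. Define
$$c'=\gamma a(1-c)^2,\qquad\Lambda=\lambda/\sqrt c,\qquad b=cB/q .\tag{18}$$
Then $\Lambda(0)^2=c_0+2q\operatorname{Tr}b(0)$. Also $\frac12\le c<1$, and
$$\frac1{1-c}=\gamma\ln\lambda+\text{const}=\frac{2p}{p-1}L+O(1).$$
Formula (3) holds with $Y=y/\sqrt c$ and $\Xi=(qc)^q\xi$.

Statement (ii) now follows from $\frac12\bar B\le B\le2\bar B\le2B(0)$, from $\|\xi\|_3\le C\beta^2$, and from $\|\xi\|_0\le C\delta$. Statement (iii) follows from the asymptotics above, since $1/(q\gamma)=(p-1)^2/(4p)$. ∎

## 5. Two complements

This section proves the two claims made in §1 about the printed statement. It is not used in the proof of Theorem 1.

### The normalisation by orthogonality

In [EGKS] the parameters in (3) are fixed by
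$$\Lambda^{-3}\frac{d\Lambda}{dt}=c-\tfrac12,\qquad\Xi\perp\mathcal P\ \text{ in }L^2\big(e^{-(c-1/2)|Y|^2/2}dY\big).\tag{19}$$
Keep $\lambda,\zeta,B$ from (7). We describe nearby parameters by a number $r$ and a polynomial $P\in\mathcal P$, with
$$\tfrac34\le r\le\tfrac54,\qquad|P|\le\beta^{3/2}.\tag{20}$$
Here $|\cdot|$ is a fixed norm on $\mathcal P$. By (9), $|P|\le C\delta\mu$. So we can complete the square,
$$Q+P=\omega+(y-y_P)\cdot B_P(y-y_P),\qquad|\omega-1|+|B_P-B|+\mu|y_P|\le C|P|.$$
The associated parameters are $\Lambda=\lambda/\sqrt r$, $c=r/\omega$, $b=cB_P/q$, and the centre $\zeta+y_P/\lambda$. With them, (3) holds with
$$Y=(y-y_P)/\sqrt r,\qquad\Xi=(qr)^q\xi_P,\qquad\xi_P=v-(Q+P)^{-q}.$$

**Proposition 4.** *Assume the hypotheses of Theorem 1, with $\delta_*$ small enough. For each $r(0)\in[\frac34,\frac54]$, exactly one $C^1$ family of parameters in the neighbourhood (20) satisfies (19) on $[0,t^*)$. It satisfies (ii) and the asymptotics in (iii) for $\Lambda$, $b$, the centre and $\Xi$. As $t\to t^*$,*
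$$c=1-2q\operatorname{Tr}b+O(\|b\|^2).$$

This is the relation for $c$ derived in [EGKS, §5]. It gives $1-c\sim n(p-1)/(2pL)$, so in that normalisation the printed law for $c$ lacks a factor $n$. With the choice (18), the law holds as printed.

*Proof.* Since $|P(y)|\le C|P|\langle y\rangle^2\le C\delta Q$, we have $Q+P\ge Q/2$ and
$$|\xi_P-\xi|\le C|P|\min\{\langle y\rangle^2,\mu^{-1}\}.\tag{21}$$
Let $\Pi_{P,r}$ be the orthogonal projection onto $\mathcal P$ for the weight in (19). Put $\Psi(P)=\Pi_{P,r}\xi_P$, so that $|\Psi(0)|\le C\varepsilon$.

As a function of $y$, the weight is a Gaussian with bounded centre and with width comparable to one. Its centre and width have $P$-derivatives of size $O(1/\mu)$. Also $|(Q+P)^{-q-1}-1|\le C\beta\langle y\rangle^2$. Differentiating the two factors of $\Psi$ therefore gives
$$\partial_P\Psi=q\,\mathrm{Id}+O(\beta)+O\big((\varepsilon+|P|)/\mu\big)=q\,\mathrm{Id}+O(\delta).$$
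So $P\mapsto P-\Psi(P)/q$ is a contraction of the ball $|P|\le\beta^{3/2}$ into itself. Thus $\Psi$ has exactly one zero $P(r,t)$ there, and $|P(r,t)|\le C\varepsilon$. By (1), Gaussian moments of $u$ are $C^1$ in $t\in[0,t^*)$. The implicit function theorem then shows that $P(r,t)$ is $C^1$.

The first condition in (19) becomes the scalar ODE
$$r'=1+2ar-2r/\omega=1-(1+2\operatorname{Tr}B)r+O(\beta^2).$$
It leaves $[\frac34,\frac54]$ invariant, so it has a unique global solution. The function $w=r-1+2\operatorname{Tr}B$ satisfies $w'=-(1+2\operatorname{Tr}B)w+O(\beta^2)$. Hence $w=O(e^{-\tau}+\beta^2)$, which gives the relation for $c$. The other claims follow from §4, (21) and $|P|\le C\varepsilon$. ∎

### The condition $\eta=O(\delta_0)$ is necessary for the printed bound

For $\delta_0=0$, the bound $\|\Xi\|_0\lesssim\delta_0$ would make the profile an exact solution. This is impossible by (6), because $Q^{q+1}R$ is not a polynomial. For $\delta_0>0$ we have the following.

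**Proposition 5.** *Let $c_0=1$. Take any sequence of pairs $(\delta_0,b_0)$ with $\delta_0>0$, $\delta_0+\|b_0\|\to0$ and $\eta/\delta_0\to\infty$. There is no constant $M$ such that, along this sequence, every solution satisfying (2) has a representation (3) on $[0,t^*)$ with $c\ge\frac12$, $b\ge0$ and $\|\Xi\|_0\le M\delta_0$.*

*Proof.* Define $h$ by $h^3=(\delta_0+\|b_0\|)/\|b_0\|^2$. Let $e$ be a unit eigenvector for the smallest eigenvalue of $b_0$, and let $x_j=jhe$ for $j=0,1,2,3$. Then $h\to\infty$. Since $\eta\ge\|b_0\|^{1/2}$,
$$x_j\cdot b_0x_j=j^2\big((\delta_0+\|b_0\|)/\eta\big)^{2/3}\to0 .$$
Let $\bar u$ and $u$ be the solutions with data
$$\bar u_0=(p-1+x\cdot b_0x)^{-q},\qquad u_0=\bar u_0+\delta_0\min\{1,|x|^3/h^3\}.$$
Both data satisfy (2).

Fix $t<1$, and let $U(s)=(q/(1-s))^q$, which solves $dU/ds=U^p$. By comparison, $0\le\bar u\le u\le U+o(1)$ on $[0,t]$. After translation by $x_j$, both data tend to $U(0)$, and $(u_0-\bar u_0)/\delta_0$ tends to $\min\{1,j\}$. These limits are pointwise and bounded.

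Differences of solutions solve heat equations with uniformly bounded potentials. By comparison and dominated convergence, both translated solutions tend to $U$. For the same reason, $(u-\bar u)/\delta_0$ tends to the solution $\min\{1,j\}(U/U(0))^p$ of the linearised ODE. Thus
$$\delta_0^{-1}\big(u^{1-p}-\bar u^{1-p}\big)(x_j,t)\to-(p-1)U(0)^{-p}\min\{1,j\}.\tag{22}$$
The third difference in $j$ of the right side is nonzero and independent of $t$.

Suppose that $M$ exists, and let $W$ be the profile term of $u(\cdot,t)$ in (3). Then $|u-W|\le CM\delta_0\sup W$. Far along the sequence this gives $|u-W|\le CM\delta_0U(t)$. At the points $x_j$ it follows that
$$|u^{1-p}-W^{1-p}|\le CM\delta_0U(t)^{1-p}\le CM\delta_0(1-t).$$
The same holds for $\bar u$ and its profile. But $W^{1-p}$ is a quadratic polynomial in $x$, so its third difference vanishes. Hence (22) forces $1\le CM(1-t)$, which is false for $t$ close to $1$. ∎
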